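\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\sect}[1]{\refstepcounter{section}\bigskip
\begin{center}{\sc \thesection. #1}\end{center}}
\newcommand{\head}[1]{\medskip\par{\sc #1}}
\newcommand{\ithead}[1]{\medskip\par{\it #1}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip\par}

\begin{document}
\begin{center}
{\bf A SHORT PROOF OF THE INVARIANCE PRINCIPLE\\
FOR THE MONOTONE HIERARCHY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lenczewski and Sa\l{}apata found the limit mixed moments of sums of $m$-monotone
random variables and realized them by {\it $m$-monotone Gaussian operators}.
We prove their results for every $m$ directly from the definitions.
Moments of the sums, tested against centered words, satisfy the recurrence which defines the
Gaussian operators, up to one term carrying the factor $N^{-1/2}$.
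Convergence thus follows from a single induction, with no partitions, cumulants or
factorization of mixed moments. The two combinatorial formulas for the limit, by ordered
partitions and by inner blocks, are then two evaluations of one volume.
\end{abstract}

\sect{Introduction}
The purpose of this note is to give a short proof of the main limit theorem for the
{\it monotone hierarchy} of Lenczewski and Sa\l{}apata [LS], a sequence of notions of
independence leading from that of Muraki [M] ($m=1$) to that of Voiculescu [V] ($m=\infty$).

Let $X_1,X_2,\ldots$ be $m$-monotone variables with a common distribution of mean zero and
variance one. For $f$ in $\Theta=\{\chi_{(s,t]}:0\leq s<t<\infty\}$ put
\begin{equation}
S_N(f)=\frac{1}{\sqrt N}\sum_{i\geq 1}f(i/N)X_i
=\frac{1}{\sqrt N}\sum_{i=[sN]+1}^{[tN]}X_i .
\end{equation}
The theorem says that these sums converge to the $m$-monotone Gaussian operators $\omega(f)$
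in the vacuum state $\varphi$,
\begin{equation}\label{limit}
\lim_{N\to\infty}\phi(S_N(f_1)\cdots S_N(f_n))=\varphi(\omega(f_1)\cdots\omega(f_n)),
\end{equation}
and that, if any two of the functions ${\bf f}=(f_1,\ldots,f_n)$ are equal or have disjoint
supports, the limit is
\begin{equation}\label{formulas}
\frac{1}{b_1!\cdots b_l!}
\sum_{\substack{P\in{\cal ONC}^2_n(m)\\ P\sim{\bf f}}}\;
\prod_{\{\alpha,\beta\}\in P}\langle f_\alpha,f_\beta\rangle
\;=\;
\sum_{\substack{\pi\in{\cal NC}^2_n\\ \pi\sim{\bf f}}}\;
\prod_{B\in\pi}\frac{t_B-s_B}{{\rm Inn}(B)+1}
\end{equation}
(the notation is recalled in Section 4). This comprises Theorems 9.1 and 10.3 and formula (1.6)
of [LS]. The last two are proved there for $m=1$ and announced for general $m$.
We treat all $m$ at once, and we obtain (\ref{limit}) with no condition on the supports.
The central limit theorem and the recurrence for its Cauchy transforms
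[LS, Theorems 7.1--7.2] follow in Section 6. The construction of $m$-monotone product states
and the Poisson theorem are separate results of [LS], which we neither use nor reprove.

The existing approaches compute the two sides of (\ref{limit}) separately and compare the
answers. In [LS], the left side requires a singleton lemma and three factorization lemmas
(Lemmas 6.1--6.4), and the comparison requires two more inductions (Lemmas 10.1--10.2).
Crismale, Fidaleo and Lu [CFL] also compute both sides, for monotone creation and annihilation
operators. Today the factorization lemmas can be replaced by an exact expansion of mixed moments
in Boolean cumulants over labelled non-crossing partitions. Such expansions were given by
Jekel and Liu [JL, Theorem 4.21] for independences defined by trees and by Dacko [D] for
V-monotone independence, and were used by Jekel, Oussi and Wysocza\'nski [JOW] for limit
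theorems and Fock models associated with digraphs. On that route one has to prove the
expansion, find the asymptotic number of labellings and match the result with the Fock space
moments. For $m=1$, Hasebe and Saigo [HS] have a short proof of the central limit theorem,
which rests on their theory of monotone cumulants.

Here no formula for $\phi(X_{i_1}\cdots X_{i_n})$ is needed. We strengthen (\ref{limit}) so that
it describes every value of the function $\omega(f_1)\cdots\omega(f_n)\Omega$, and not only its
vacuum component. The stronger statement, Lemma 3.1, passes from $n-1$ to $n$ by one identity.

This lemma is our contribution; the other ingredients have known sources. Passing to the limit in
the raising, lowering and level-preserving parts of an operator is the idea of the quantum
decomposition of Hashimoto, Hora and Obata [HHO]. Identity (\ref{three}) is an algebraic form of the
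free product representation [V] as truncated in [LS]. In Section 5 we use Stanley's triangulation
of order polytopes [St] and the folklore symmetry proof of Knuth's hook formula for forests [K].
That formula was applied to monotone partitions in [AHLV], and related volumes appear in [JOW].

\sect{The monotone hierarchy}
We fix $m\in{\mathbb N}=\{1,2,\ldots\}$ and recall the definitions of [LS]. It helps to phrase
the independence and the Fock space in terms of the same sequences.

\head{Definition 2.1.}
A sequence $x=(x_1,\ldots,x_r)$ of real numbers, $r\geq0$, is {\it admissible} if its entries are
positive, neighboring entries are different, and
$$
x_m<x_{m+1}<\ldots<x_r ,
$$
the last condition being void for $r\leq m$. Initial segments of admissible sequences are
admissible. A prime will always mean deletion of the last entry: $x'=(x_1,\ldots,x_{r-1})$.
\medskip

Let ${\cal A}$ be a unital *-algebra with a state $\phi$, and let ${\cal A}_i$,
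$i\in{\mathbb N}$, be *-subalgebras with their own units $1_i$, where $\phi(1_i)=1$.
A {\it word of type} ${\bf i}=(i_1,\ldots,i_r)$ is a product $a_1\cdots a_r$ with
$a_j\in{\cal A}_{i_j}$ and neighboring indices different. It is {\it centered} if $\phi(a_j)=0$
for all $j$. The empty word is the unit of ${\cal A}$.

\head{Definition 2.2.}
The subalgebras ${\cal A}_i$ are {\it $m$-monotone} [LS, Definitions 3.1 and 3.3] if
\begin{enumerate}
\item[(M1)] $\phi(w)=0$ for every non-empty centered word $w$;
\item[(M2)] for every word $w1_iv$ in which $w$ is centered of type ${\bf i}$,
$$
\phi(w1_iv)=\begin{cases}\phi(wv)&\text{if $({\bf i},i)$ is admissible,}\\
0&\text{otherwise.}\end{cases}
$$
\end{enumerate}

We write $u_1\equiv u_2$ if $\phi(u_1v)=\phi(u_2v)$ for all words $v$, and hence for all $v$ in
the unital algebra generated by the ${\cal A}_i$. Part (b) of the next lemma is a variant of
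[LS, Lemma 3.4] and is proved in the same way.

\head{Lemma 2.3.}
{\it Let the ${\cal A}_i$ be $m$-monotone and let $w$ be a centered word of type
${\bf i}=(i_1,\ldots,i_r)$.}

(a) {\it If $({\bf i},i)$ is admissible, then $w1_i\equiv w$.}

(b) {\it If ${\bf i}$ is not admissible, then $w\equiv0$.}

\ithead{Proof.}
Let $v$ be a word. (a) If its first index is $i$, then $1_iv=v$. Otherwise use (M2).

(b) Write $wv$ as a word $a_1\cdots a_k$, merging the last letter of $w$ with the first letter
of $v$ if they have the same index. The letters $a_1,\ldots,a_{r-1}$ are centered, and
$(i_1,\ldots,i_j)$ is not admissible for any $j\geq r$. By (M2), replacing $a_j$ by
$a_j-\phi(a_j)1_{i_j}$ for $j=r,\ldots,k$ in turn does not change the moment.
The final moment is zero by (M1).\qed

\head{Definition 2.4.}
Let $\Delta_r$ be the set of admissible sequences of length $r$. The {\it $m$-monotone Fock space}
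is ${\mathbb C}\Omega\oplus\bigoplus_{r\geq1}L^2(\Delta_r)$. We view its vectors as functions of
finite sequences which vanish at non-admissible ones, $\Omega$ being the indicator of the empty
sequence $\emptyset$. For $f\in\Theta$, the {\it $m$-monotone Gaussian operator} is given at
admissible $x$ by
\begin{equation}\label{omega}
(\omega(f)\Psi)(x)=\int_0^\infty f(y)\Psi(x,y)\,dy+f(x_r)\Psi(x'),
\end{equation}
where the second term is absent for $r=0$. The {\it vacuum state} is
$\varphi(T)=(T\Omega)(\emptyset)$.
\medskip

Up to null sets, this is the space of [LS, Section 10] with the coordinates listed in reverse
order. The second term of (\ref{omega}) is the creation operator and the first is its adjoint.
We use (\ref{omega}) to define $\omega(f_1)\cdots\omega(f_n)\Omega$ at every point.

\sect{Invariance principle}
Let the ${\cal A}_i$ be $m$-monotone and let $X_i\in{\cal A}_i$ have a common distribution $\mu$
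with $\mu(X)=0$ and $\mu(X^2)=1$. Thus $\mu(p)=\phi(p(X_i))$ for $p\in{\mathbb C}[X]$, where the
constant term of $p(X_i)$ is taken to be a multiple of $1_i$.

Take $f_1,\ldots,f_n\in\Theta$ and polynomials ${\bf p}=(p_1,\ldots,p_r)$ with $\mu(p_j)=0$,
where $n,r\geq0$. For $x\in(0,\infty)^r$ let $i_j=[Nx_j]$ be the integer part of $Nx_j$, and set
\begin{equation}
\Phi_N^{\bf p}(x)=N^{r/2}\,
\phi\big(p_1(X_{i_1})\cdots p_r(X_{i_r})\,S_N(f_1)\cdots S_N(f_n)\big)
\end{equation}
if ${\bf i}=(i_1,\ldots,i_r)$ is admissible, and $\Phi_N^{\bf p}(x)=0$ otherwise.

\head{Lemma 3.1.}
{\it For fixed $f_1,\ldots,f_n$ and ${\bf p}$, the numbers $\Phi_N^{\bf p}(x)$ are bounded
uniformly in $N$ and $x$. If ${\bf p}=(X,\ldots,X)$, then for every $x$}
$$
\lim_{N\to\infty}\Phi_N^{\bf p}(x)=(\omega(f_1)\cdots\omega(f_n)\Omega)(x).
$$

\ithead{Proof.}
We argue by induction on $n$, for all $r$ and ${\bf p}$ together. If $n=0$, then
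$\Phi_N^{\bf p}(x)=\Omega(x)$ by (M1). Let $n\geq1$, write $f=f_1=\chi_{(s,t]}$, and let
$\widetilde\Phi$ denote the functions associated with $f_2,\ldots,f_n$.

Suppose that ${\bf i}$ is admissible. Put $w=p_1(X_{i_1})\cdots p_r(X_{i_r})$ and
$q=Xp_r-\mu(Xp_r)$, so that $\mu(q)=0$; for $r=0$, all terms involving $p_r$ or $i_r$ are to be
omitted. If $i\neq i_r$, then $wX_i$ is a centered word of type $({\bf i},i)$. If $i=i_r$, then
$wX_i=\mu(Xp_r)w'1_i+w'q(X_i)$. Hence Lemma 2.3 gives
\begin{equation}\label{three}
\sqrt N\,wS_N(f)\equiv
\sum_{i:\,({\bf i},i)\ {\rm admissible}}f(i/N)\,wX_i
+f(i_r/N)\big(\mu(Xp_r)\,w'+w'q(X_{i_r})\big).
\end{equation}
Multiply on the right by $N^{(r-1)/2}S_N(f_2)\cdots S_N(f_n)$ and apply $\phi$. With
$g_N(y)=f([Ny]/N)$, the sum over $i$ becomes the integral of a step function, and we get
\begin{equation}\label{rec}
\begin{split}
\Phi_N^{\bf p}(x)={}&\int_0^\infty g_N(y)\,\widetilde\Phi_N^{({\bf p},X)}(x,y)\,dy
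+\mu(Xp_r)\,g_N(x_r)\,\widetilde\Phi_N^{{\bf p}'}(x')\\
&+N^{-1/2}\,g_N(x_r)\,\widetilde\Phi_N^{({\bf p}',q)}(x).
\end{split}
\end{equation}
The three functions $\widetilde\Phi_N$ are uniformly bounded by the inductive hypothesis, and
$0\leq g_N\leq\chi_{(0,t+1]}$. This proves the bound.

Now let ${\bf p}=(X,\ldots,X)$ and fix $x$. For large $N$, the entries of ${\bf i}$ are positive
and in the same relative order as those of $x$, so ${\bf i}$ is admissible if and only if $x$ is.
If $x$ is not admissible, both sides of the asserted equality are zero. If it is, let
$N\to\infty$ in (\ref{rec}). The last term tends to zero, $\mu(Xp_r)=1$, and $g_N\to f$ pointwise
because $f$ is left-continuous. By the inductive hypothesis and dominated convergence, the limit is
the right side of (\ref{omega}) with $\Psi=\omega(f_2)\cdots\omega(f_n)\Omega$.\qed

\head{Theorem 3.2.}
{\it For all $f_1,\ldots,f_n\in\Theta$,}
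$$
\lim_{N\to\infty}\phi(S_N(f_1)\cdots S_N(f_n))=\varphi(\omega(f_1)\cdots\omega(f_n)).
$$

\ithead{Proof.}
Take $r=0$ in Lemma 3.1.\qed

\sect{Combinatorics}
It remains to evaluate the limit, and we first explain the notation in (\ref{formulas}).

Let ${\cal NC}^2_n$ be the set of non-crossing pair partitions of $\{1,\ldots,n\}$, which is empty
for odd $n$. If a block $C$ lies between the two elements of a block $B$, we call $C$ {\it inner}
to $B$ and $B$ {\it outer} to $C$. The {\it depth} $d(B)$ is one plus the number of blocks outer
to $B$. We write
$$
B\prec C\quad\text{if $C$ is inner to $B$ and $d(B)\geq m$.}
$$

\head{Definition 4.1.}
The set ${\cal ONC}^2_n(m)$ consists of all orderings $P=(P_1,\ldots,P_k)$ of the blocks of
partitions $\pi\in{\cal NC}^2_n$ in which $B$ comes before $C$ whenever $B\prec C$.
\medskip

By the support of $\chi_{(s,t]}$ we mean $(s,t]$. Suppose that any two of
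$f_1,\ldots,f_n\in\Theta$ are equal or have disjoint supports. Write $f\leq g$ if $f=g$ or the
support of $f$ lies to the left of that of $g$. Let the distinct functions occur
$2b_1,\ldots,2b_l$ times in ${\bf f}=(f_1,\ldots,f_n)$.

\head{Definition 4.2.}
Let $\pi\in{\cal NC}^2_n$ be such that $f_\alpha=f_\beta$ for each block $B=\{\alpha,\beta\}$, and
denote this function by $f_B=\chi_{(s_B,t_B]}$. For such $\pi$ and an ordering $P$ of its blocks,
we write
\begin{align*}
P\sim{\bf f}&\quad\text{if}\quad f_{P_1}\leq\ldots\leq f_{P_k},\\
\pi\sim{\bf f}&\quad\text{if}\quad f_B\leq f_C\ \text{whenever}\ B\prec C,
\end{align*}
and we set ${\rm Inn}(B)=\#\{C\in\pi:B\prec C,\ f_C=f_B\}$.
\medskip

In particular, ${\rm Inn}(B)=0$ when $d(B)<m$, as prescribed at the end of [LS]. Also,
$\pi\sim{\bf f}$ holds exactly when $\pi$ has an ordering $P\in{\cal ONC}^2_n(m)$ with
$P\sim{\bf f}$: sort the blocks by support and then by depth. If some function occurs an odd number
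of times, both sums in (\ref{formulas}) are empty and both sides are read as zero.

\sect{$m$-monotone Gaussian operators}
To $\pi\in{\cal NC}^2_n$ and $f_1,\ldots,f_n\in\Theta$ we assign a box, with one coordinate $x_B$
for each block, and a subset of this box:
$$
Q_\pi=\prod_{\{\alpha,\beta\}\in\pi}({\rm supp}f_\alpha\cap{\rm supp}f_\beta),\qquad
D_\pi=\{x\in Q_\pi:\ x_B<x_C\ \text{whenever}\ B\prec C\}.
$$
For $m=1$, the following formula corresponds to [CFL, Proposition 3.3].

\head{Lemma 5.1.}
{\it For all $f_1,\ldots,f_n\in\Theta$,}
$$
\varphi(\omega(f_1)\cdots\omega(f_n))=\sum_{\pi\in{\cal NC}^2_n}{\rm vol}\,D_\pi .
$$

\ithead{Proof.}
Expand $(\omega(f_1)\cdots\omega(f_n)\Omega)(\emptyset)$ by applying (\ref{omega}) to the operators
from left to right. Step $j$ either appends a new integration variable to the argument or deletes
its last variable, and contributes the value of $f_j$ at that variable. A term survives only if the
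final argument is empty. Pair the step which appends a variable with the step which deletes it.
This is the matching of left and right brackets, so the terms correspond bijectively to partitions
$\pi\in{\cal NC}^2_n$, and the factors $f_j$ multiply to the indicator of $Q_\pi$.

In the term of $\pi$, an argument ending in $x_C$ lists the variables of the blocks outer to $C$
and then $x_C$, with each $x_B$ in position $d(B)$. Thus, outside the null set where two variables
coincide, all arguments are admissible if and only if $x_B<x_C$ whenever $B\prec C$.\qed

\head{Theorem 5.2.}
{\it If any two of $f_1,\ldots,f_n\in\Theta$ are equal or have disjoint supports, then
$\varphi(\omega(f_1)\cdots\omega(f_n))$ is equal to each side of} (\ref{formulas}).

\ithead{Proof.}
We compute ${\rm vol}\,D_\pi$ in two ways and apply Lemma 5.1.

{\it Ordered partitions.} Sort the coordinates. Up to a null set, $D_\pi$ is the disjoint union of
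the sets $\{x\in Q_\pi:x_{P_1}<\ldots<x_{P_k}\}$ over the orderings $P\in{\cal ONC}^2_n(m)$ of
$\pi$. Such a set is empty unless $P\sim{\bf f}$. In that case it is a product of simplices of
dimensions $b_1,\ldots,b_l$, one for each support, and has volume
$$
\frac{{\rm vol}\,Q_\pi}{b_1!\cdots b_l!}
=\frac{1}{b_1!\cdots b_l!}\prod_{\{\alpha,\beta\}\in P}\langle f_\alpha,f_\beta\rangle .
$$
This gives the left side of (\ref{formulas}).

{\it Inner blocks.} The set $D_\pi$ is empty unless $\pi\sim{\bf f}$. In that case the required
inequalities between blocks with different supports hold on all of $Q_\pi$. So $D_\pi$ is cut out
of $Q_\pi$ by one condition for each block $B$: that $x_B$ be the smallest of the coordinates
indexed by
$$
T_B=\{B\}\cup\{C:B\prec C,\ f_C=f_B\}.
$$
Impose these conditions one at a time, in order of non-decreasing depth. If $A$ is treated before
$B$, then $T_B\subset T_A\setminus\{A\}$ when $B\in T_A$, and $T_B\cap T_A=\emptyset$ otherwise,
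since $\pi$ is non-crossing. Hence the set obtained before treating $B$ is invariant under
permutations of the coordinates indexed by $T_B$. By this symmetry, the condition for $B$ divides
its volume by $|T_B|={\rm Inn}(B)+1$. Since ${\rm vol}\,Q_\pi=\prod_B(t_B-s_B)$, this gives the
right side of (\ref{formulas}).\qed

\ithead{Example 5.1.}
Let $m=2$, $n=6$ and $f_j=\chi_{(0,1]}$ for all $j$. Four of the five sets $D_\pi$ are the whole
unit cube. For $\pi=\{\{1,6\},\{2,5\},\{3,4\}\}$ there is the single condition
$x_{\{2,5\}}<x_{\{3,4\}}$. The moment is therefore $4+1/2=9/2$, in agreement with [LS, Table 1].

\sect{Central limit theorem}
Finally, take $f=\chi_{(0,1]}$. The operator $\omega(f)$ is self-adjoint, of norm at most $2$.
Let $M_n^{(m)}$ and $G^{(m)}$ be the moments and the Cauchy transform of its vacuum distribution.

\head{Corollary 6.1.}
{\it The $n$-th moment of $(X_1+\ldots+X_N)/\sqrt N$ tends to $M_n^{(m)}$, which is zero for odd
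$n$ and equals $|{\cal ONC}^2_{2k}(m)|/k!$ for $n=2k$. In the upper half-plane,}
$$
G^{(1)}(z)=\frac{1}{\sqrt{z^2-2}},\qquad
G^{(m)}(z)=\frac{1}{z-G^{(m-1)}(z)}\quad(m\geq2).
$$

\ithead{Proof.}
The first assertion is a special case of Theorems 3.2 and 5.2.

Let $m=1$. The last block of $P\in{\cal ONC}^2_{2k}(1)$ has no inner blocks, so it consists of two
neighbors. Conversely, such a last block can be inserted into any of the $2k-1$ gaps of an element
of ${\cal ONC}^2_{2k-2}(1)$. Hence $M^{(1)}_{2k}=(2k-1)!!/k!=2^{-k}\binom{2k}{k}$, and the binomial
series gives $G^{(1)}$ for $|z|>2$.

Let $m\geq2$. On the right side of (\ref{formulas}), the block $\{1,2j\}$ containing $1$ has weight
one. Removing it lowers the depths of its inner blocks by one and leaves the other depths
unchanged. Therefore
$$
M^{(m)}_{2k}=\sum_{j=1}^kM^{(m-1)}_{2j-2}M^{(m)}_{2k-2j}\qquad(k\geq1),
$$
that is, $zG^{(m)}(z)-1=G^{(m-1)}(z)G^{(m)}(z)$ for $|z|>2$. Both formulas extend to the upper
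half-plane by analyticity.\qed

\bigskip
\begin{center}{\sc Bibliography}\end{center}
{\parindent=0pt\parskip=3pt

[AHLV] O.~Arizmendi, T.~Hasebe, F.~Lehner, C.~Vargas, Relations between cumulants in
noncommutative probability, {\it Adv. Math.} {\bf 282} (2015), 56--92.

[CFL] V.~Crismale, F.~Fidaleo, Y.~G.~Lu, From discrete to continuous monotone $C^*$-algebras via
quantum central limit theorems, arXiv:1612.09414.

[D] A.~Dacko, V-monotone independence, arXiv:1901.06342.

[HHO] Y.~Hashimoto, A.~Hora, N.~Obata, Central limit theorems for large graphs: method of quantum
decomposition, {\it J. Math. Phys.} {\bf 44} (2003), 71--88.

[HS] T.~Hasebe, H.~Saigo, The monotone cumulants, {\it Ann. Inst. H. Poincar\'e Probab. Statist.}
{\bf 47} (2011), 1160--1170.

[JL] D.~Jekel, W.~Liu, An operad of non-commutative independences defined by trees,
arXiv:1901.09158.

[JOW] D.~Jekel, L.~Oussi, J.~Wysocza\'nski, General limit theorems for mixtures of free, monotone,
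and Boolean independence, arXiv:2407.02276.

[K] D.~E.~Knuth, {\it The Art of Computer Programming}, Vol.~3, Addison-Wesley, 1973,
Section 5.1.4, Exercise 20.

[LS] R.~Lenczewski, R.~Sa\l{}apata, Discrete interpolation between monotone probability and free
probability, arXiv:math/0502570.

[M] N.~Muraki, Monotonic independence, monotonic central limit theorem and monotonic law of small
numbers, {\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} {\bf 4} (2001), 39--58.

[St] R.~P.~Stanley, Two poset polytopes, {\it Discrete Comput. Geom.} {\bf 1} (1986), 9--23.

[V] D.~Voiculescu, Symmetries of some reduced free product $C^*$-algebras,
{\it Lecture Notes in Math.} {\bf 1132}, Springer, 1985, 556--588.

}
\end{document}
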